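\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Pf{\operatorname{Pf}}
\def\M{\operatorname{M}}
\def\sgn{\operatorname{sgn}}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\one{\mathbf 1}
\def\Ms{\mathfrak S}
\def\Zt{\widetilde Z}
\def\tri{\triangleleft}
\def\loz{\lozenge}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Symmetric rhombus tilings with a gap of size one]
{Enumeration of symmetric rhombus tilings of a hexagon
with a triangular gap of size one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kasraoui and Krattenthaler counted the rhombus tilings of a half hexagon
with a free boundary and a unit triangular gap at the center of that
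boundary. We count these tilings for a gap anywhere on the horizontal
axis. When the vertical side is even, a gap $k$ lattice lines away from
the free boundary multiplies the number of tilings by $2^k$ times the
probability that a random tiling of the whole hexagon contains the $k+1$
central rhombi of the axis. For large hexagons we find the correlation of
the gap with the free boundary at every distance and at every height
inside the arctic ellipse, together with its asymptotics. At the center
of a regular hexagon it decays like $d^{-1/4}$ in the distance $d$, with
an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_{a,b,a}$ be the hexagon on the triangular lattice with sides
$a,b,a,a,b,a$, the two sides of length $b$ being vertical. Its tilings by
unit rhombi encode the plane partitions in an $a\times b\times a$ box.
Those which are invariant under reflection in the vertical axis $\ell$
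encode the symmetric plane partitions. Their number is
\begin{equation}\label{eq:ST}
ST(a,b,a)=\prod_{i=1}^a\frac{2i+b-1}{2i-1}
\prod_{1\le i<j\le a}\frac{i+j+b-1}{i+j-1},
\end{equation}
as conjectured by MacMahon and proved by Andrews~\cite{An}. A symmetric
tiling amounts to a tiling of the left half $F_{a,b,a}$ of the hexagon in
which the boundary $\ell$ is \emph{free}, that is, rhombi may stick out
across it. Writing $\M(R)$ for the number of tilings of a region $R$, we
thus have $\M(F_{a,b,a})=ST(a,b,a)$.

Ciucu and Krattenthaler~\cite{CK11} counted the tilings of $F_{a,b,a}$,
for even $a$ and $b$, with a left-pointing triangular gap of size two
anywhere on the horizontal axis. They deduced that, at the center of a
large regular hexagon, a gap at distance $d$ from $\ell$ changes the
number of tilings by a factor asymptotic to $1/(4\pi d)$. Gaps of size
two near a free boundary were studied further by Ciucu~\cite{Ci14} and
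Gilmore~\cite{Gi}. They also occur in a factorization theorem of Ciucu
and Krattenthaler~\cite{CK14}, for which Byun~\cite{By} recently gave a
simpler proof based on a reflection principle for nonintersecting paths.
A gap of size one is harder, because the path families which describe the
tilings no longer all have the same sign. In the absence of a free
boundary, the correlations of such gaps were determined by
Dub\'edat~\cite{Du}.

To state what is known for a gap of size one in $F_{a,b,a}$, we number
the vertical lattice lines $t=0,1,\dots,2a$ from left to right and
measure the height $y$ from the horizontal axis. A \emph{site} is the
midpoint $(t,y)$ of a vertical unit edge, so that $y$ belongs to
$\Lambda_t=\Z+\frac12(b+t+1)$. We write $\tri(t,y)$ for the left-pointing
unit triangle which has this edge as a side, and $\loz(t,y)$ for the
horizontal rhombus which has it as short diagonal. For $0\le k<a$ put
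\begin{equation}\label{eq:omega}
\omega_{a,b}(k,y)=
\frac{\M\big(F_{a,b,a}\setminus\tri(a-k,y)\big)}{ST(a,b,a)}.
\end{equation}
The vertical side of this gap is at distance $d=k\sqrt3/2$ from $\ell$.
The number $\omega_{a,b}(0,0)$ is the probability that a symmetric tiling
is \emph{centered}, that is, contains $\loz(a,0)$. Kasraoui and
Krattenthaler~\cite{KK} proved the following.

\begin{thm}[\cite{KK}]\label{thm:KK}
Let $a$ and $b$ have opposite parity.

\textit{(i)} The number $\omega_{a,b}(0,0)$ is given by an explicit
hypergeometric sum, one for each parity of $b$.

\textit{(ii)} If $b$ is even, then $\omega_{a,b}(0,0)$ equals the
probability that a random tiling of $H_{a,b,a}$ is centered.

\textit{(iii)} If $a\to\infty$ and $b/a\to\xi$, then
$\omega_{a,b}(0,0)\to(2/\pi)\arcsin(1/(1+\xi))$.
\end{thm}

Part (ii) was found by comparing (i) with the enumeration of all centered
tilings in \cite{CK99,GH}. The stated aim of \cite{KK} was an analogue of
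the results of \cite{CK11} for a gap of size one, and the case of a gap
in general position was left open there. To our knowledge it has not been
treated since. We settle it here and extend each part of
Theorem~\ref{thm:KK}. Throughout, $a$ and $b$ are positive integers, and
random tilings are uniformly distributed.

Our first result extends part (ii). Its proof is direct and evaluates
neither side, so it also explains the coincidence found in \cite{KK}.

\begin{thm}\label{thm:chain}
Let $b$ be even, let $0\le k<a$, and let $a-k$ be odd. Then
$\omega_{a,b}(k,0)$ equals $2^k$ times the probability that a random
tiling of $H_{a,b,a}$ contains the $k+1$ rhombi
\begin{equation}\label{eq:chain}
\loz(a-k,0),\ \loz(a-k+2,0),\ \dots,\ \loz(a+k,0).
\end{equation}
\end{thm}

The rhombi \eqref{eq:chain} form the chain which joins the gap to its
mirror image. For example, $F_{2,2,2}$ has $10$ tilings and
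$F_{2,2,2}\setminus\tri(1,0)$ has $4$, while $4$ of the $20$ tilings of
$H_{2,2,2}$ contain both rhombi of the axis. Indeed $4/10=2\cdot4/20$.

Let $\M_-$ count horizontally symmetric tilings. For even $b$ one has
$\M(H_{a,b,a})=\M_-(H_{a,b,a})\,ST(a,b,a)$ (see \cite[(1.1)]{CK14}), and a
horizontally symmetric tiling contains every rhombus of the axis. Hence
Theorem~\ref{thm:chain} gives a factorization, whose case $k=0$ is the
one in \cite{KK}.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:chain}, let $H^{(k)}$ be the
hexagon $H_{a,b,a}$ with the rhombi \eqref{eq:chain} removed. Then
\[
2^k\M(H^{(k)})=\M_-(H^{(k)})\cdot
\M\big(F_{a,b,a}\setminus\tri(a-k,0)\big).
\]
\end{cor}

The next theorem extends part (i) to every position on the axis, for both
parities of $b$. Put $\gamma_n=\binom{2n}n$ for $n\ge0$ and $\gamma_n=0$
for $n<0$, and let $(x)_r=x(x+1)\cdots(x+r-1)$. With $A=a+1$ and
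$m=\lfloor b/2\rfloor$, define
\[
g_r(j)=\gamma_j\,\frac{(A-j)_r}{(j+1)_r},\qquad
\rho_r=\frac{A+2r}{A\,\gamma_A}\,
\frac{(A)_r\,(\frac12)_r}{r!\,(A+\frac12)_r}.
\]
If $b$ is even, let
\begin{equation}\label{eq:Keven}
K(j,j')=\sum_{r=0}^{m-1}\rho_r\,g_r(j)\,g_r(j').
\end{equation}
If $b$ is odd, let
\begin{equation}\label{eq:Kodd}
K(j,j')=\sum_{r=0}^{m-1}\rho_r\,g_r(j)\,g_r(j')
+(-1)^mg_m(j')\Big(4^{j-A}-\sum_{r=0}^{m-1}(-1)^r\rho_r\,g_r(j)\Big).
\end{equation}

\begin{thm}\label{thm:det}
Let $0\le k<a$, let $a-k+b$ be odd, and put
$i_0=\lfloor(a-k)/2\rfloor+1$. The number of tilings of
$F_{a,b,a}\setminus\tri(a-k,0)$ is
\[
2^k\,ST(a,b,a)\,\det_{i_0\le i,j\le i_0+k}
\big(\gamma_{j-i}-K(j,A-i)\big).
\]
\end{thm}

The size of this determinant depends only on the distance of the gap from
$\ell$. For $k=0$ we get new expressions for the numbers computed
in~\cite{KK}. For instance, $\omega_{3,2}(0,0)=17/35$ and
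$\omega_{4,3}(0,0)=71/168$.

In the limit of large hexagons we can also move the gap off the axis.
Suppose that $a,b\to\infty$ and that the height $y$ varies so that
\begin{equation}\label{eq:regime}
\frac a{a+b}\to\alpha>0,\qquad \frac{2y}{a+b}\to\eta,\qquad
\alpha^2+\eta^2<1 .
\end{equation}
The last condition says that the point of $\ell$ at height $y$ stays
inside the ellipse inscribed in the hexagon. Define $\kappa\in(0,1)$ and
$\varphi\in(0,\pi)$ by
\[
\kappa=\cos\frac\varphi2=\frac{\alpha}{\sqrt{1-\eta^2}}.
\]

\begin{thm}\label{thm:limit}
Fix $k\ge0$. Under \eqref{eq:regime}, with $y\in\Lambda_{a-k}$ and no
condition on the parities of $a$ and $b$, the ratio $\omega_{a,b}(k,y)$
converges to
\[
\omega(k;\kappa)=2^k\det_{0\le i,j\le k}(c_{j-i}),\qquad
c_n=\gamma_n-\frac1\pi\int_0^\varphi
\Big(2\cos\frac\theta2\Big)^{2n}d\theta .
\]
\end{thm}

Since $c_0=(2/\pi)\arcsin\kappa$, the case $k=0$, $y=0$ is
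Theorem~\ref{thm:KK}(iii) for $\xi>0$. From Theorem~\ref{thm:limit} we
obtain the analogue of the main result of \cite{CK11}. Let
$\mathcal A=1.2824\dots$ be the Glaisher--Kinkelin constant.

\begin{cor}\label{cor:asy}
For $0<\kappa<1$ we have, as $k\to\infty$,
\[
\omega(k;\kappa)\sim\frac{2^{1/12}e^{1/4}}{\mathcal A^3}\,
\frac{\kappa}{(1-\kappa^2)^{1/4}}\,\frac{(2\kappa)^k}{k^{1/4}}.
\]
In particular, at the center of a regular hexagon, where
$\kappa=\frac12$, the correlation of a gap of size one with the free
boundary at distance $d$ is asymptotic to
\[
\frac{e^{1/4}}{2^{2/3}\,3^{1/8}\,\mathcal A^3}\;d^{-1/4}.
\]
\end{cor}

Thus the gap is attracted to the free boundary. The method of images
of \cite{CK11,Ci14} predicts the decay $d^{-q^2/4}$ for a gap of size $q$.
The case $q=2$ is proved in \cite{CK11}, and Corollary~\ref{cor:asy} is
the case $q=1$. We note that our formulas for finite hexagons concern
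gaps on the axis only, and that right-pointing gaps are not considered.

The paper is organized as follows. In Section~2 we pass from tilings to
nonintersecting paths and Pfaffians. Theorem~\ref{thm:chain} is proved in
Section~3. The main point there is that, for a gap on the axis, the
troublesome sign exchanges even and odd functions of the height, and its
net effect is to keep the paths away from the chain \eqref{eq:chain}.
Theorem~\ref{thm:det} follows in Section~4 with the help of Jacobi
polynomials. In Section~5 we show that the local statistics of
$F_{a,b,a}$ near the free boundary have a limit which depends only on
$\kappa$. This reduces Theorem~\ref{thm:limit} to the case of the axis,
which is treated in Section~6 together with Corollary~\ref{cor:asy}.

\section{Symmetric tilings, nonintersecting lattice paths and Pfaffians}

\subsection{Tilings and nonintersecting lattice paths}\label{sec:paths}
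A \emph{path} is a sequence of sites with steps
$(t,y)\to(t+1,y\pm\frac12)$. Let $y_1<\dots<y_b$ be the numbers
$-\frac{b-1}2,-\frac{b-3}2,\dots,\frac{b-1}2$. We use the standard
bijection, which follows the rhombi with vertical sides from left to
right. It turns the tilings of $F_{a,b,a}$ into the families of $b$
nonintersecting paths which start at the sites $(0,y_i)$ and end anywhere
on the line $t=a$. For tilings of $H_{a,b,a}$ the paths end at the sites
$(2a,y_i)$. In both cases a tiling contains $\loz(t,y)$ if and only if no
path visits $(t,y)$. The tilings of $F_{a,b,a}\setminus\tri(t,y)$
correspond to families with one more path. This path starts at $(t,y)$,
and it has length zero if $t=a$.

We identify a finitely supported real function $f$ on $\Z$ or
$\Z+\frac12$ with the Laurent polynomial $\sum_yf(y)z^y$. We write
$\delta_y=z^y$ and $\la f,g\ra=\sum_yf(y)g(y)$, and we denote the
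constant function $1$ by $\one$. The words \emph{even} and \emph{odd}
refer to the reflection $y\to-y$. Let $T$ and $\Delta$ be the operators
of multiplication by
\[
T=z^{1/2}+z^{-1/2},\qquad\Delta=z^{1/2}-z^{-1/2}.
\]
Thus $(T^sf)(y)$ counts the paths with $s$ steps which end at height $y$,
each weighted by the value of $f$ at its starting height. This also makes
sense for $f=\one$, and $T\one=2\cdot\one$. Let $V_b$ be the span of
$\delta_{y_1},\dots,\delta_{y_b}$, and let $V_b^+$ and $V_b^-$ be its
even and odd parts. Their dimensions are $\lceil b/2\rceil$ and
$\lfloor b/2\rfloor$.

We shall repeatedly need to forbid a finite set of sites.

\begin{lem}\label{lem:avoid}
Let $v_p=(t_p,x_p)$ be finitely many distinct sites with
$0\le t_p\le s$, and let $D_{pq}$ be the number of paths from $v_p$ to
$v_q$. Then $\det D=1$, and the $f$-weighted count of the paths from line
$0$ to line $s$ which avoid all the $v_p$ is the function
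\[
T^sf-\sum_{p,q}(T^{t_p}f)(x_p)\,(D^{-1})_{pq}\,T^{s-t_q}\delta_{x_q}.
\]
\end{lem}

\begin{proof}
If the sites are ordered by $t_p$, then $D$ is unitriangular. Let $n_q$
be the weighted count of the paths from line $0$ to $v_q$ which meet none
of the other forbidden sites. Classifying paths by the first forbidden
site they meet, we get $(T^{t_p}f)(x_p)=\sum_qn_qD_{qp}$. In the same
way, the paths to be discarded contribute
$\sum_qn_qT^{s-t_q}\delta_{x_q}$.
\end{proof}

\subsection{Nonintersecting lattice paths and Pfaffians}
For finitely supported functions $f_1,\dots,f_n$ on the same lattice, put
\[
\Ms(f_1,\dots,f_n)=\sum_{x_1<\dots<x_n}
\det_{1\le i,j\le n}\big(f_i(x_j)\big).
\]
This expression is multilinear and alternating. Define
\[
(Ef)(y)=\sum_{y'}\sgn(y'-y)f(y'),\qquad [f,g]=\la f,Eg\ra=-\la Ef,g\ra .
\]
We extend the skew-symmetric form $[\,\cdot\,,\cdot\,]$ to an additional
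basis vector $\infty$ by $[f,\infty]=\la f,\one\ra$.

\begin{thm}[Okada {\cite[Theorem~3]{Ok}}, Stembridge \cite{St}]
\label{thm:OS}
If $n$ is even, then $\Ms(f_1,\dots,f_n)=\Pf([f_i,f_j])_{1\le i,j\le n}$.
If $n$ is odd, then $\Ms(f_1,\dots,f_n)=\Pf([f_i,f_j])_{1\le i,j\le n+1}$
with $f_{n+1}=\infty$.
\end{thm}

The operator $E$ commutes with $T$ and exchanges even and odd functions.
In particular, $[f,g]=0$ if $f$ and $g$ have the same parity. If
$\la f,\one\ra=0$, then
\begin{equation}\label{eq:tail}
(Ef)(y)=f(y)+2\sum_{y'>y}f(y').
\end{equation}
For $f=\Delta h$ this sum telescopes, so that for finitely supported $h$
and $g$ we have
\begin{equation}\label{eq:ED}
E\Delta h=Th,\qquad[\Delta h,g]=-\la Th,g\ra,\qquad[\Delta h,\infty]=0 .
\end{equation}

\subsection{Tilings with a gap on the axis}
By the Lindstr\"om--Gessel--Viennot theorem~\cite{Li,GV},
\begin{equation}\label{eq:MF}
\M(F_{a,b,a})=\Ms(T^a\delta_{y_1},\dots,T^a\delta_{y_b}).
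\end{equation}
Let $\sigma$ be the operator of multiplication by $\sgn y$, where
$\sgn0=0$.

\begin{lem}\label{lem:gap}
Let $t=a-k\ge1$, let $t+b$ be odd, and put $X=T^k\sigma T^t$. Then
\[
\M\big(F_{a,b,a}\setminus\tri(t,0)\big)
=\Ms(T^k\delta_0,X\delta_{y_1},\dots,X\delta_{y_b}).
\]
\end{lem}

\begin{proof}
By multilinearity the right-hand side equals
\[
\sum_{x_1<\dots<x_b}\det\big((T^t\delta_{y_i})(x_j)\big)\cdot
\prod_{j=1}^b\sgn x_j\cdot
\Ms(T^k\delta_0,T^k\delta_{x_1},\dots,T^k\delta_{x_b}).
\]
The determinant counts the families of $b$ nonintersecting paths which
reach line $t$ at the heights $x_j$. The terms in which some $x_j$ is
zero vanish. In the other terms, $\prod_j\sgn x_j$ is the sign of the
permutation which sorts $(0,x_1,\dots,x_b)$. Hence the last two factors
together count the families of $b+1$ nonintersecting paths from these
heights on line $t$ to line $a$.
\end{proof}

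\section{Proof of Theorem~\ref{thm:chain}}

In this section and the next, $t=a-k\ge1$, the sum $t+b$ is odd, and
$m=\lfloor b/2\rfloor$. Both parities of $b$ are allowed. We call the
sites $(t+2p,0)$, $0\le p\le k$, the \emph{chain}. For functions $u$ and
$e$ on $\Lambda_0$, with $e$ finitely supported, let
\[
Z(u,e)=\la T^au,T^ae\ra .
\]
This counts the paths from line $0$ to line $2a$, weighted by $u$ at the
start and by $e$ at the end. Let $\Zt(u,e)$ be the same count restricted
to the paths which avoid the chain.

Put $U=EV_b^-$ if $b$ is even, and $U=EV_b^-\oplus\R\one$ if $b$ is odd.
Since $V_b^-=\Delta V_{b-1}^+$, equation \eqref{eq:ED} gives
\begin{equation}\label{eq:U}
EV_b^-=TV_{b-1}^+ .
\end{equation}
Thus $U$ consists of even functions and has the same dimension as
$V_b^+$. If $b$ is even, then $U=V_b^+$.

\begin{prop}\label{prop:key}
For any bases $(u_i)$ of $U$ and $(e_j)$ of $V_b^+$,
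\[
\omega_{a,b}(k,0)=2^k\,
\frac{\det\big(\Zt(u_i,e_j)\big)}{\det\big(Z(u_i,e_j)\big)} .
\]
\end{prop}

We establish two properties of $\sigma$ in Section~\ref{sec:sigma}, prove
the proposition in Section~\ref{sec:key}, and deduce the theorem in
Section~\ref{sec:whole}. The splitting into even and odd functions is the
linear algebra behind Ciucu's factorization theorem~\cite{Ci97}. The
reflection symmetry was also used in \cite{CK14} to reduce a Pfaffian to
a determinant, for gaps of size two. The new ingredient is the following
lemma.

\subsection{Two properties of the sign operator}\label{sec:sigma}

\begin{lem}\label{lem:sigma}
\textit{(i)} If $g$ is an odd, finitely supported function on $\Z$, then
\[
E\big(\sigma g-\la\sigma g,\one\ra\delta_0\big)=\sigma Eg .
\]

\textit{(ii)} If $u\in U$ and $e\in V_b^+$, then
$\la Xu,Xe\ra=\Zt(u,e)$.
\end{lem}

\begin{proof}
(i) Both sides are odd, so it suffices to compare them for $y>0$. The
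functions $\sigma g-\la\sigma g,\one\ra\delta_0$ and $g$ both have sum
zero, and they agree for $y>0$. Now apply \eqref{eq:tail}.

(ii) Let $h$ be an even function which vanishes at $0$ if $0$ belongs to
its lattice. Then $T\sigma h=\sigma Th$. This is clear for $|y|\ge1$, it
follows from $h(0)=0$ for $y=\pm\frac12$, and both sides vanish for
$y=0$. Moreover, $\sigma h$ is not affected by the value $h(0)$. By
induction on the number of steps after line $t$, we obtain
$Xu=\sigma\tilde u$. Here $\tilde u(y)$ is the $u$-weighted count of the
paths from line $0$ to $(a,y)$ which avoid the chain. In particular,
$\tilde u(0)=0$ if $0\in\Lambda_a$. The same holds for $e$, and therefore
$\la Xu,Xe\ra=\la\tilde u,\tilde e\ra$. Since the chain is symmetric
about $\ell$, cutting the paths at line $a$ shows that this is
$\Zt(u,e)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:key}
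The quotient of determinants does not depend on the bases. We take a
basis $o_1,\dots,o_m$ of $V_b^-$ and put $u_i=Eo_i$. If $b$ is odd, we
add $u_0=\one$. By \eqref{eq:MF} and Lemma~\ref{lem:gap}, after the same
change of basis of $V_b$ in numerator and denominator,
\[
\omega_{a,b}(k,0)=
\frac{\Ms\big(f_0,(Xo_i),(Xe_j)\big)}{\Ms\big((T^ao_i),(T^ae_j)\big)},
\qquad f_0=T^k\delta_0 .
\]
Subtracting multiples of $f_0$, we may replace $Xo_i$ by
\[
f_i=T^k\big(\sigma T^to_i-\la\sigma T^to_i,\one\ra\delta_0\big).
\]
The functions $f_0,\dots,f_m$ are even and the $Xe_j$ are odd. We have
$\la f_0,\one\ra=2^k$, while $\la f_i,\one\ra=0$ for $i\ge1$. By
Lemma~\ref{lem:sigma}(i), $Ef_i=XEo_i=Xu_i$ for $i\ge1$. Also,
$Ef_0=-T^k\sigma\one=-2^{-t}X\one$. Hence Lemma~\ref{lem:sigma}(ii) gives
the left column of the following relations, where $1\le i\le m$ and the
second line is needed only for odd $b$:
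\begin{align*}
[f_i,Xe_j]&=-\Zt(u_i,e_j),&
[T^ao_i,T^ae_j]&=-Z(u_i,e_j),\\
[f_0,Xe_j]&=2^{-t}\Zt(\one,e_j),&
[-\infty,T^ae_j]&=2^{-a}Z(\one,e_j).
\end{align*}
The right column is immediate from the definitions. We now apply
Theorem~\ref{thm:OS} and the identity
\begin{equation}\label{eq:block}
\Pf\begin{pmatrix}0&B\\-B^{\mathsf T}&0\end{pmatrix}
=(-1)^{\binom n2}\det B,
\end{equation}
valid for any $n\times n$ matrix $B$.

(a) Suppose that $b=2m$. The numerator is the Pfaffian of the list
$f_0,(f_i),(Xe_j),\infty$. Only $f_0$ has a nonzero pairing with
$\infty$, so this is $2^k$ times the Pfaffian of $(f_i),(Xe_j)$. The
latter Pfaffian and the denominator are both of the form
\eqref{eq:block}, with $B=(-\Zt(u_i,e_j))$ and $B=(-Z(u_i,e_j))$,
respectively. The claim follows.

(b) Suppose that $b=2m+1$. The numerator is the Pfaffian of
$f_0,(f_i),(Xe_j)$. The denominator is the Pfaffian of
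$(T^ao_i),(T^ae_j),\infty$. Moving $\infty$ past the other $2m+1$
vectors, we see that it is also the Pfaffian of
$-\infty,(T^ao_i),(T^ae_j)$. Both are of the form \eqref{eq:block} with
$n=m+1$. The signs agree row by row, and the first rows contribute the
factor $2^{-t}/2^{-a}=2^k$. \qed

\subsection{Comparison with the whole hexagon}\label{sec:whole}
Let $b$ be even. By the Lindstr\"om--Gessel--Viennot theorem, the
probability in Theorem~\ref{thm:chain} is
\[
\det\big(\Zt(\delta_{y_i},\delta_{y_j})\big)\big/
\det\big(Z(\delta_{y_i},\delta_{y_j})\big).
\]
Both forms are invariant under $y\to-y$, so $V_b^+$ and $V_b^-$ are
orthogonal for both. If $o$ is odd, then $T^so$ vanishes at height $0$
for every $s$. By Lemma~\ref{lem:avoid}, the two forms therefore agree on
$V_b^-$. The probability is thus the quotient of their determinants on
$V_b^+=U$. By Proposition~\ref{prop:key}, this is
$2^{-k}\omega_{a,b}(k,0)$. \qed

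\section{Proof of Theorem~\ref{thm:det}}

We first reduce the quotient in Proposition~\ref{prop:key} to a
determinant of size $k+1$. We then compute its entries.

\subsection{A determinant of size $k+1$}
For the chain, the matrix of Lemma~\ref{lem:avoid} is
$D=(\gamma_{q-p})_{0\le p,q\le k}$. That lemma gives
\[
\big(\Zt(u_i,e_j)\big)=\mathsf Z-B_1D^{-1}B_2,
\]
where $\mathsf Z=(Z(u_i,e_j))$, $(B_1)_{ip}=(T^{t+2p}u_i)(0)$ and
$(B_2)_{qj}=(T^{2a-t-2q}e_j)(0)$. By the identity
$\det(I-MN)=\det(I-NM)$ and by $\det D=1$, the quotient in
Proposition~\ref{prop:key} equals $\det(D-B_2\mathsf Z^{-1}B_1)$. So, if
the bases are chosen to make $\mathsf Z$ diagonal, then
\begin{equation}\label{eq:small}
\omega_{a,b}(k,0)=2^k\det_{0\le p,q\le k}\bigg(\gamma_{q-p}
-\sum_r\frac{(T^{t+2q}u_r)(0)\,(T^{2a-t-2p}e_r)(0)}{Z(u_r,e_r)}\bigg).
\end{equation}

\subsection{Jacobi polynomials}
Put $x=T^2=z+2+z^{-1}$. The even functions on $\Z$ with finite support
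are the polynomials in $x$. The value at height $0$ of such a polynomial
$f(x)$ is $\int f\,d\nu$, where $d\nu=dx/(\pi\sqrt{x(4-x)})$ on $[0,4]$.
The sum of all its values is $f(4)$. Define a Jacobi polynomial $p_r$ of
degree $r$ by the Rodrigues formula
\[
p_r(4s)=\frac{s^{1/2-A}(1-s)^{1/2}}{(\frac12)_r}\,
\frac{d^r}{ds^r}\Big(s^{r+A-1/2}(1-s)^{r-1/2}\Big).
\]
Then $p_r(4)=(-1)^r$, and the coefficient of $s^r$ in $p_r(4s)$ is
$(-1)^r(r+A)_r/(\frac12)_r$. Let $f$ be a polynomial, or let $f=x^{j-A}$
with $j\ge0$. Integrating by parts $r$ times, with no boundary terms, we
get
\[
\int f\,p_r\,x^A\,d\nu=\frac{(-4)^r\,4^A}{\pi(\frac12)_r}
\int_0^1f^{(r)}(4s)\,s^{r+A-1/2}(1-s)^{r-1/2}\,ds .
\]
This vanishes if $f$ is a polynomial of degree less than $r$. For $f=p_r$
and for $f=x^{j-A}$ it is a beta integral. We find
\begin{equation}\label{eq:Jacobi}
\int p_r\,p_{r'}\,x^A\,d\nu=\frac{\delta_{r,r'}}{\rho_r},\qquad
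\int x^j\,p_r\,d\nu=g_r(j).
\end{equation}

\subsection{The entries of the determinant}
Put $j=i_0+q$ and $j'=A-i_0-p$. We have to show that the sum over $r$ in
\eqref{eq:small} is $K(j,j')$.

(a) Suppose that $b=2m$, so that $t=2i_0-1$. The functions
$u_r=e_r=Tp_r(x)$, $0\le r<m$, form a basis of $U=V_b^+$. By
\eqref{eq:Jacobi}, we have $Z(u_r,e_{r'})=\delta_{r,r'}/\rho_r$, and the
two factors in the numerator are $g_r(j)$ and $g_r(j')$. This gives
\eqref{eq:Keven}.

(b) Suppose that $b=2m+1$, so that $t=2i_0-2$. The space $V_b^+$ consists
of the polynomials in $x$ of degree at most $m$. By \eqref{eq:U}, the
space $U$ is spanned by $\one$ and $x,\dots,x^m$. We take
\[
u_r=xp_r,\quad e_r=p_r-(-1)^{m-r}p_m\quad(0\le r<m),\qquad
u_m=\one,\quad e_m=p_m .
\]
We have $Z(\one,e)=4^ae(4)$ for every polynomial $e$, and $e_r(4)=0$ for
$r<m$. Together with \eqref{eq:Jacobi}, this shows that $\mathsf Z$ is
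diagonal, with entries $1/\rho_r$ for $r<m$ and $(-1)^m4^a$ for $r=m$.
Since $(T^{t+2q}\one)(0)=4^{j-1}$, the sum in \eqref{eq:small} is
\[
\sum_{r=0}^{m-1}\rho_r\,g_r(j)\big(g_r(j')-(-1)^{m-r}g_m(j')\big)
+(-1)^m4^{j-A}g_m(j').
\]
This is \eqref{eq:Kodd}. \qed

\section{Local statistics near the free boundary}

Throughout this section, $a,b\to\infty$, and $y_0\in\Lambda_a$ varies so
that \eqref{eq:regime} holds with $y=y_0$. We prove the following.

\begin{prop}\label{prop:local}
Let $\Gamma$ be a fixed finite set of pairs $(j,s)$, with $j$ a
nonnegative integer and $s\in\Z+\frac j2$. The probability that a random
tiling of $F_{a,b,a}$ contains $\loz(a-j,y_0+s)$ for all $(j,s)\in\Gamma$
converges to a limit which depends only on $\Gamma$ and $\kappa$.
\end{prop}

The limit shape of $F_{a,b,a}$ was found by Panova~\cite{Pa}. Local
statistics near a free boundary were computed in \cite{BBNV} for a
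different model, symmetric plane partitions weighted by their volume. Our
proof combines two known ideas. The first is the spectral projection
method of Borodin and Olshanski~\cite{BO}, which Gorin~\cite{Go} applied
to the hexagon (Section~\ref{sec:proj}). The second is that kernels of
orthogonal type tend to be small-rank perturbations of kernels of unitary
type; see \cite{AFNM,BS} (Section~\ref{sec:mu}).

\subsection{The projections}\label{sec:proj}
Put $N=a+b$ and
\[
W=T^aV_b,\qquad W'=T^{a+1}V_{b-1}.
\]
Then $W'\subset W\subset V_N$, and $W'$ has codimension one in $W$. Let
$P$ and $P'$ be the orthogonal projections of $\ell^2(\Lambda_a)$ onto
$W$ and $W'$. For $w\in W$ and $j\le a$, we write $T^{-j}w$ for the exact
quotient of Laurent polynomials.

Let $B$ be the operator of multiplication by $N^2/4-y^2$. Since $B$
vanishes at $y=\pm N/2$, the operator $L=N^{-2}TBT$ maps $V_N$ to itself.
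On $V_N$ it is self-adjoint and tridiagonal, with $0\le L\le1$. We extend
it by zero to $\ell^2(\Lambda_a)$.

Consider an element of $V_N$ of the form $(-1)^{y-y_0}q(y)$, where $q$ is
a polynomial of degree $n<N$. The operator $L$ replaces $q$ by
$-N^{-2}\partial B\partial q$, where
$\partial q(y)=q(y+\frac12)-q(y-\frac12)$. This is $n(n+1)N^{-2}q$ plus
terms of lower degree. (The eigenfunctions are the discrete Chebyshev
polynomials, with alternating signs.) Now $W$ consists of the elements of
$V_N$ which vanish to order at least $a$ at $z=-1$. So it is the
orthogonal complement in $V_N$ of the above functions with $n<a$. It
follows that $P$ is the spectral projection of $L$ for the interval
$[a(a+1)/N^2,\infty)$. Likewise, $P'$ is the one for
$[(a+1)(a+2)/N^2,\infty)$.

For $w\in W$ we deduce that
$(a/N)^2\|w\|^2\le\la Lw,w\ra\le\frac14\|Tw\|^2$. Let us apply this with
$a-1,\dots,a-j$ in place of $a$. Since $\alpha>0$, we obtain for each
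fixed $j$ and all large $a$ that
\begin{equation}\label{eq:bounded}
\|T^{-j}w\|\le C_j\|w\|\qquad(w\in W),
\end{equation}
with $C_j$ independent of $a$.

From now on we measure heights from $y_0$, so that all these operators
act on $\ell^2(\Z)$. We use the Fourier transform $z=e^{i\theta}$,
$-\pi<\theta<\pi$, under which $T$ becomes $2\cos(\theta/2)$. The entries
of $L$ converge to those of $L_\infty=\frac14(1-\eta^2)T^2$. Hence
$L\to L_\infty$ strongly, and $\chi(L)\to\chi(L_\infty)$ strongly for
every continuous function $\chi$. The operator $L_\infty$ has no
eigenvalues. Squeezing the indicator functions between continuous
functions, we see that $P$ and $P'$ converge weakly to the spectral
projection $P_\infty$ of $L_\infty$ for $[\alpha^2,\infty)$. As all these
operators are orthogonal projections, the convergence is strong. The
limit $P_\infty$ is multiplication by the indicator function of
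$|\theta|\le\varphi$, so it depends only on $\kappa$.

We call a sequence of vectors $f\in W$ \emph{regular} if it converges in
$\ell^2(\Z)$ to a limit which depends only on $\kappa$. For example, $Ph$
is regular for every fixed $h$. For $j\in\Z$ and $s\in\Z+\frac j2$,
define $\psi_{j,s}\in W$ by
\[
\la\psi_{j,s},w\ra=(T^{-j}w)(s)\qquad(w\in W).
\]
Finally, let $J=-\Delta T^{-1}$. This operator maps $W'$ into $W$, and by
\eqref{eq:bounded} it is uniformly bounded there.

\begin{lem}\label{lem:regular}
\textit{(i)} The sequence $\psi_{j,s}$ is regular. Its limit has Fourier
transform $(2\cos(\theta/2))^{-j}e^{is\theta}$ for $|\theta|\le\varphi$,
and $0$ otherwise.

\textit{(ii)} If $f$ and $g$ are regular, then $\|f-P'f\|\to0$, and
$\la JP'f,g\ra$ converges to a limit which depends only on $\kappa$.
\end{lem}

\begin{proof}
We claim that the adjoints $(T^{-j}P)^*$ and $(T^{-j}P')^*$ converge
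strongly to $(T^{-j}P_\infty)^*$. This limit is bounded because
$\varphi<\pi$. For $j\le0$ the claim is clear. For $j>0$ the operators
are uniformly bounded by \eqref{eq:bounded}. It therefore suffices to
test them on the dense set of vectors $T^jh$ with $h$ finitely supported.
These vectors are mapped to $Ph$ and $P'h$, both of which tend to
$P_\infty h$. This proves the claim.

Part (i) follows since $\psi_{j,s}=(T^{-j}P)^*\delta_s$. Part (ii)
follows from $f-P'f=(P-P')f$ and
$\la JP'f,g\ra=-\la f,(T^{-1}P')^*\Delta^*g\ra$.
\end{proof}

\begin{lem}\label{lem:bump}
For large $a$ we can write $\delta_0=w+\Delta h$, where $w\in W$, the
function $h$ is finitely supported, and $\|w\|$ and $\|h\|$ are bounded.
\end{lem}

\begin{proof}
Since $1-\eta^2>\alpha^2$, there is a smooth real function $\chi$ with
compact support in $(\alpha^2,\infty)$ and $\chi(1-\eta^2)=1$. For large
$a$, the vector $v=\chi(L)\delta_0$ lies in $W$. Let $Y$ be the operator
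of multiplication by the height on $V_N$. As $L$ is tridiagonal of norm
at most $1$, we have $\|YL-LY\|\le2$, and hence
$\|Ye^{i\tau L}-e^{i\tau L}Y\|\le2|\tau|$. Write
$\chi(L)=\int\hat\chi(\tau)e^{i\tau L}d\tau$. Since $Y\delta_0=0$, we get
\[
\|Yv\|\le2\int|\tau\hat\chi(\tau)|\,d\tau .
\]
By the Cauchy--Schwarz inequality, the $\ell^1$-tails of $v$ are thus
uniformly small, and $v\to\chi(L_\infty)\delta_0$ in $\ell^1$. The sum of
the entries of this limit is its Fourier transform at $\theta=0$, which
is $\chi(1-\eta^2)=1$. So $\la v,\one\ra\to1$.

Put $w=v/\la v,\one\ra$. Then $\delta_0-w=\Delta h$, where
$h(s)=-\sum_{y>s}w(y)$ for $s>0$ and $h(s)=\sum_{y<s}w(y)$ for $s<0$. The
dual form of Hardy's inequality,
$\sum_{n\ge1}(\sum_{i\ge n}|x_i|)^2\le4\sum_{i\ge1}i^2x_i^2$, gives
$\|h\|\le2\|Yw\|$.
\end{proof}

\subsection{The inverse of the skew-symmetric form}\label{sec:mu}
Let $\widehat W=W$ if $b$ is even, and $\widehat W=W\oplus\R\infty$ if
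$b$ is odd. By \eqref{eq:MF} and Theorem~\ref{thm:OS}, the form
$[\,\cdot\,,\cdot\,]$ is nondegenerate on $\widehat W$. For a linear form
$\lambda$ on $\widehat W$, define $\lambda^\sharp\in\widehat W$ by
$[\lambda^\sharp,\cdot\,]=\lambda$. The inverse form
\[
\mu(\lambda,\lambda')=\lambda'(\lambda^\sharp)
\]
is skew-symmetric. We regard $f\in W$ as the linear form
$\la f,\cdot\,\ra$, extended by zero at $\infty$. For a finitely
supported function $g$, let $\lambda_g$ be the linear form $[g,\cdot\,]$
on $\widehat W$. Then $\lambda_w^\sharp=w$ for $w\in W$. By
\eqref{eq:ED},
\begin{equation}\label{eq:sharp}
\lambda_{\Delta h}=-PTh,\qquad\text{and}\qquad
f^\sharp=Jf\quad\text{for }f\in W'.
\end{equation}

\begin{lem}\label{lem:mu}
If $f$ and $g$ are regular, then $\mu(f,g)$ and
$\mu(f,\lambda_{\delta_0})$ converge to limits which depend only on
$\kappa$.
\end{lem}

\begin{proof}
For any $f,g\in W$, the vectors $f''=f-P'f$ and $g''=g-P'g$ lie on one
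line, so that $\mu(f'',g'')=0$. By skew-symmetry and \eqref{eq:sharp},
\[
\mu(f,g)=\mu(P'f,g)-\mu(P'g,f'')=\la JP'f,g\ra-\la JP'g,f''\ra .
\]
This shows that $|\mu(f,g)|\le C\|f\|\,\|g\|$ on $W$, with $C$
independent of $a$. With Lemma~\ref{lem:regular}(ii), it also proves the
first assertion.

For the second, \eqref{eq:sharp} and \eqref{eq:ED} give
\[
\mu(P'f,\lambda_{\delta_0})=[\delta_0,JP'f]=-(P'f)(0),
\]
which converges to a limit depending only on $\kappa$. With $w$ and $h$
as in Lemma~\ref{lem:bump}, we have $\lambda_{\delta_0}=\lambda_w-PTh$.
Hence
\[
\mu(\lambda_{\delta_0},f'')=\la f'',w\ra-\mu(PTh,f'')=O(\|f''\|),
\]
and this tends to $0$ by Lemma~\ref{lem:regular}(ii).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}
Let $\Gamma=\{(j_p,s_p)\}$ and $\psi_p=\psi_{j_p,s_p}$. By
Lemma~\ref{lem:avoid}, forbidding the corresponding sites replaces each
path count $w\in W$ by
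\[
\tilde w=w-\sum_p\la\psi_p,w\ra\,g_p,\qquad
g_p=\sum_q(D^{-1})_{pq}\,T^{j_q}\delta_{s_q}.
\]
The functions $g_p$ are finitely supported and depend only on $\Gamma$.
Put $\widetilde\infty=\infty$, and let $\phi_1,\phi_2,\dots$ be the list
of the linear forms $\psi_p$ and $\lambda_{g_p}$. Expanding, we find a
matrix $Q$, depending only on $\Gamma$, such that
\[
[\tilde w,\tilde w']=[w,w']+\sum_{i,j}Q_{ij}\,\phi_i(w)\,\phi_j(w')
\qquad(w,w'\in\widehat W).
\]
By the Lindstr\"om--Gessel--Viennot theorem and Theorem~\ref{thm:OS}, the
probability in question is the quotient of the Pfaffians of the forms
$[\tilde w,\tilde w']$ and $[w,w']$. In a basis of $\widehat W$, let
$\Omega$ be the matrix of the second form, and let $\Phi$ be the matrix
with columns $\phi_i$. The square of the probability is then
\[
\frac{\det(\Omega+\Phi Q\Phi^{\mathsf T})}{\det\Omega}
=\det\big(I+Q\,\Phi^{\mathsf T}\Omega^{-1}\Phi\big)
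=\det\big(I+Q\,(\mu(\phi_i,\phi_j))\big).
\]
The $\psi_p$ are regular by Lemma~\ref{lem:regular}(i). We may write
$g_p=\la g_p,\one\ra\delta_0+\Delta h_p$ with $h_p$ fixed and finitely
supported. By \eqref{eq:sharp}, the form $\lambda_{g_p}$ is therefore a
fixed multiple of $\lambda_{\delta_0}$ plus a regular vector. Since
$\mu(\lambda_{\delta_0},\lambda_{\delta_0})=0$, Lemma~\ref{lem:mu} shows
that each $\mu(\phi_i,\phi_j)$ has a limit which depends only on $\Gamma$
and $\kappa$. The same is then true of the probability, which is
nonnegative. \qed

\section{Proofs of Theorem~\ref{thm:limit} and Corollary~\ref{cor:asy}}

\subsection{Proof of Theorem~\ref{thm:limit}}
Consider the family of paths which encodes a tiling of
$F_{a,b,a}\setminus\tri(a-k,y)$. If we delete the path which starts at
the gap, we are left with the family of a tiling of $F_{a,b,a}$. Hence
\[
\omega_{a,b}(k,y)=\sum_{\mathbf p}\operatorname{Prob}
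\big(\text{a random tiling of $F_{a,b,a}$ contains $\loz(v)$ for all
$v\in\mathbf p$}\big),
\]
where $\mathbf p$ runs over the $2^k$ paths from $(a-k,y)$ to $\ell$. We
apply Proposition~\ref{prop:local}, with $y_0=y$ if $k$ is even and
$y_0=y+\frac12$ if $k$ is odd. It shows that $\omega_{a,b}(k,y)$ has a
limit which depends only on $k$ and $\kappa$.

We may therefore compute this limit along a sequence with $y=0$, $b$
even, $a-k$ odd and $a/(a+b)\to\kappa$. In \eqref{eq:small} we take
$u_r=e_r$ orthonormal for $Z$. The vectors $w_r=T^ae_r$ then form an
orthonormal basis of the even part of $W$. In the original coordinates,
the sum in \eqref{eq:small} is
\[
\sum_r(T^{2q-k}w_r)(0)\,(T^{k-2p}w_r)(0).
\]
The odd part of $W$ would contribute nothing to it. So the sum equals
$\la\psi_{k-2q,s},\psi_{2p-k,s}\ra$ with $s=-y_0$. By
Lemma~\ref{lem:regular}(i) and Parseval's identity, it tends to
\[
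\frac1{2\pi}\int_{-\varphi}^{\varphi}
\Big(2\cos\frac\theta2\Big)^{2(q-p)}d\theta .
\]
Thus the $(p,q)$-entry of the determinant tends to $c_{q-p}$. \qed

\subsection{Proof of Corollary~\ref{cor:asy}}
We use the Fisher--Hartwig asymptotics for a symbol with a single jump.
The following statement is a special case of a theorem of
Ehrhardt~\cite{Eh}; see \cite[Theorem~1.1]{DIK}. Here $G$ is the Barnes
function.

\begin{thm}\label{thm:FH}
Let $V(z)=\sum_jV_jz^j$ be $C^\infty$ on the unit circle, let
$\beta\notin\Z$, and let $f_j$ be the Fourier coefficients of
$f(e^{i\tau})=e^{V(e^{i\tau})}e^{i\beta(\tau-\pi)}$, $0<\tau<2\pi$. Then,
as $n\to\infty$,
\[
\det_{0\le i,j<n}(f_{j-i})\sim
\frac{G(1+\beta)G(1-\beta)}{n^{\beta^2}}
\exp\Big(nV_0+\sum_{j\ge1}\big(jV_jV_{-j}+\beta(V_j-V_{-j})\big)\Big).
\]
\end{thm}

Put $r(\theta)=\cos^2(\theta/2)/\kappa^2$. For $|z|=1$, $z\ne1$, consider
the principal branch of
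\[
f(z)=\Big(1-\frac z{\kappa^2}\Big)^{-1/2}
=\frac1\pi\int_0^\pi\frac{d\theta}{1-r(\theta)z}.
\]
The second equality is the binomial series when $|z|$ is small, and it
extends analytically to all $z\notin[\kappa^2,\infty)$. The integral of
$|1-r(\theta)z|^{-1}$ over the unit circle has only a logarithmic
singularity at $\theta=\varphi$. We may thus compute the Fourier
coefficients of $f$ under the integral sign. Since $r(\theta)<1$ exactly
when $\theta>\varphi$, we find
\[
f_n=\frac1\pi\int_\varphi^\pi r(\theta)^n\,d\theta\quad(n\ge0),\qquad
f_n=-\frac1\pi\int_0^\varphi r(\theta)^n\,d\theta\quad(n<0).
\]
In both cases $f_n=(2\kappa)^{-2n}c_n$. The matrices $(f_{j-i})$ and
$(c_{j-i})$ are therefore conjugate by a diagonal matrix, and they have
the same determinant.

For $z=e^{i\tau}$ with $0<\tau<2\pi$ we have
\[
f(z)=\kappa\,(1-\kappa^2/z)^{-1/2}\,e^{-i(\tau-\pi)/2},
\]
because both sides are continuous, have the same square, and agree at
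$z=-1$. So Theorem~\ref{thm:FH} applies with $\beta=-\frac12$. Here
$V_0=\log\kappa$, $V_j=0$ for $j\ge1$, and
$\sum_{j\ge1}V_{-j}=-\frac12\log(1-\kappa^2)$. Taking $n=k+1$, we obtain
\[
\omega(k;\kappa)\sim2^k\,\kappa^{k+1}\,(1-\kappa^2)^{-1/4}\,
G(\tfrac12)\,G(\tfrac32)\,k^{-1/4}.
\]
Finally, $G(\frac12)=2^{1/24}e^{1/8}\pi^{-1/4}\mathcal A^{-3/2}$ and
$G(\frac32)=\sqrt\pi\,G(\frac12)$. This gives the first formula of the
corollary. The second follows on setting $\kappa=\frac12$ and
$k=2d/\sqrt3$. \qed

\end{document}
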